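\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Li}{\operatorname{Li}_2}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\inn}{\mathrm{in}}

\title{Bethe Vacua of Instanton Moduli Spaces and the $n^{3/2}$ Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate solutions of the Bethe equations of quiver varieties uniformly in the dimension vector. For instanton moduli spaces with parameters of modulus one, we use the trigonometric Ruijsenaars-Schneider model to prove that the Yang-Yang function of every Bethe vacuum has imaginary part $O(n^{3/2})$. For the Hilbert scheme of $n$ points the largest value agrees with the black hole entropy function of $n$ membranes, up to an absolute constant factor and an error $O(n)$.
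\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Earlier Results}
Nekrasov and Shatashvili \cite{NS} identified the vacua of supersymmetric gauge theories with the critical points of a Yang-Yang function, that is, with solutions of Bethe equations. In geometry these equations describe the spectrum of the quantum K-theory of a Nakajima variety. This was shown for cotangent bundles of Grassmannians in \cite{PSZ} and of flag varieties by Koroteev, Pushkar, Smirnov and Zeitlin \cite{KPSZ}, who also expressed the answer through the trigonometric Ruijsenaars-Schneider (tRS) model. General quivers were treated in \cite{AO}. For the equations of the Hilbert scheme see also \cite{FJMM}.

These results concern one variety at a time. They do not say how the spectrum behaves as the dimension vector grows. The question is of particular interest for $\mathrm{Hilb}^n(\C^2)$, whose gauge theory describes $n$ membranes of M-theory. Its Yang-Yang function is a sum of about $n^2$ dilogarithms, whereas gravity predicts that $n$ membranes have only $n^{3/2}$ degrees of freedom \cite{KT}. Benini, Hristov and Zaffaroni \cite{BHZ} found, in a continuum approximation, \emph{one} Bethe vacuum with this growth, and matched it with the entropy of black holes in $AdS_4$. The number of vacua, however, is the number of partitions of $n$, and it is an assumption of this calculation that none of the others is larger. To our knowledge even growth of order $n^2$ had not been excluded.

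\subsection{Main Results and Outline}
We prove that the $n^{3/2}$ law holds for all vacua. A complex number is called \emph{unitary} if it has modulus one.

Section \ref{sec:bethe} introduces the Bethe equations and the \emph{volume} of a solution. This is the Bloch-Wigner dilogarithm of the tangent bundle, and it is the single-valued form of the imaginary part of the Yang-Yang function. In Section \ref{sec:roots} we bound the Bethe roots of an arbitrary quiver with dimension vector $\mathbf v$ (see Theorem \ref{th:roots}).\\

\noindent{\bf Theorem 1a.} {\it If the equivariant parameters are unitary and the K\"ahler parameters stay in a disc of radius less than one, then the eigenvalues of the quantum tautological line bundles, as given by the Bethe ansatz, are at most $\exp O(|\mathbf v|^{3/2})$.}\\

\noindent{\bf Theorem 1b.} {\it For the Hilbert scheme the exponent $3/2$ cannot be lowered} (see Corollary \ref{cor:sharp}).\\

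In Section \ref{sec:lax} we turn to the moduli space of instantons of rank $r$ and charge $n$. We attach a tRS Lax matrix to each solution and bound its spectrum. Section \ref{sec:upper} converts this into a bound on the volume, by a Harnack inequality on algebraic curves whose constant is independent of the curve. This gives our main result (see Theorem \ref{th:main}).\\

\noindent{\bf Theorem 2a.} {\it For unitary parameters, every Bethe vacuum of the instanton moduli space has volume at most $Crn^{3/2}$ in absolute value, where $C$ is an absolute constant.}\\

The Hilbert scheme has four parameters $t_1t_2t_3t_4=1$, two equivariant and two related to the K\"ahler parameter. In Section \ref{sec:real} we show that our estimate has the right dependence on all of them (see Corollary \ref{cor:two}).\\

\noindent{\bf Theorem 2b.} {\it Let $t_b=e^{i\Delta_b}$ with $\Delta_b>0$ and $\sum\Delta_b=2\pi$. Up to an error $O(n)$, the largest volume of a Bethe vacuum of $\mathrm{Hilb}^n(\C^2)$ lies between two absolute positive multiples of}
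$$\sqrt{\Delta_1\Delta_2\Delta_3\Delta_4}\;n^{3/2}.$$

\subsection{Relation to the physics literature}
The vacuum of \cite{BHZ} was found for the ABJM theory. Its counterpart for the equations considered here (the ADHM theory, which for $r=1$ is dual to ABJM at level one) appears in \cite{HM}. Its predicted volume is $\frac{2\sqrt2}{3}\sqrt{\Delta_1\Delta_2\Delta_3\Delta_4}\,n^{3/2}$ to leading order, and corrections were studied in \cite{BHR,Ho}. The same quantity governs the Cardy limit of the superconformal index \cite{CHK}. The lower bound in Theorem 2b is a rigorous form of the order of magnitude of this prediction. The new content of the theorem is the upper bound.

Belin, Hosseini, Singh, Vadala and Zaffaroni \cite{BHSVZ} conjecture that this vacuum dominates in the Cardy limit, for every $n$ and every level. We do not prove their conjecture. We establish the corresponding comparison of volumes on the ADHM side, and only up to a constant factor and an error $O(n)$.

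\section{Bethe Equations and Volumes}\label{sec:bethe}
In this section we set up the equations and compute the differential of the volume. Quantum K-theory serves only to interpret our results, and all proofs deal directly with the equations. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\subsection{Quiver Varieties}
Let $X$ be the Nakajima variety of a quiver with $E$ edges, dimension vector $\mathbf v$ and framing $\mathbf w$. Put $|\mathbf v|=\sum\mathbf v_i$ and $|\mathbf w|=\sum \mathbf w_i$. We have
$$
TX=\mathcal P+\hbar\,\mathcal P^*,\qquad
\mathcal P=\sum_iW_i^*\otimes V_i+\sum_{e:\,i\to j}t_e\,V_i^*\otimes V_j-\sum_iV_i^*\otimes V_i .
$$
We regard this as a signed sum of monomials in the Chern roots $s_{i,k}$ of $V_i$ and in the equivariant parameters. The Bethe equations \cite{AO,KPSZ} are
\begin{equation}\label{eq:general}
\widehat a\Big(s_{i,k}\frac{\partial}{\partial s_{i,k}}TX\Big)=z_i,\qquad
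\widehat a\Big(\sum n_jm_j\Big)=\prod\big(m_j^{1/2}-m_j^{-1/2}\big)^{n_j}.
\end{equation}
A solution is \emph{admissible} if its roots are nonzero and none of the above monomials which depend on the roots equals $1$. The Bethe ansatz assigns the eigenvalue $\prod_ks_{i,k}$ to the quantum line bundle $\det V_i$.

\subsection{Instanton Moduli Spaces}
Take one vertex and one loop of weight $t_1$, with $\mathbf v=n$, $\mathbf w=r\ge1$ and framing parameters $a_1,\dots,a_r$. For $r=1$ this is the Hilbert scheme. Define
$$
t_2=\hbar/t_1,\qquad t_3=z\,(-\hbar^{1/2})^{-r},\qquad t_4=\hbar^{-r}/t_3,\qquad
(\tau_1,\tau_2,\tau_3)=(t_1,t_2,\hbar^{-1}).
$$
We always assume that $\tau_\alpha\ne1$ for $\alpha=1,2,3$. For a triple $\sigma$ with $\sigma_1\sigma_2\sigma_3=1$ put
$$
S_\sigma(y)=\prod_{\alpha=1}^3\frac{1-\sigma_\alpha y}{1-y/\sigma_\alpha},
\qquad\text{so that}\qquad S_\sigma(y)S_\sigma(1/y)=1 .
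$$
Let $S$ be this function for the triple $(\tau_1,\tau_2,\tau_3)$. Equations \eqref{eq:general} become
\begin{equation}\label{eq:bethe}
\prod_{k=1}^r\frac{s_i-a_k}{s_i-\hbar a_k}=t_3\prod_{j\ne i}S(s_j/s_i),\qquad i=1,\dots,n .
\end{equation}
Admissibility means that the $s_i$ are distinct and nonzero, that $s_i\ne a_k,\hbar a_k$, and that $s_i\ne\tau_\alpha s_j$. Since $S(1)=-1$, in terms of the Baxter polynomial $Q(x)=\prod(x-s_i)$ we have
\begin{equation}\label{eq:SQ}
\prod_{j\ne i}S(s_j/s_i)=-\prod_{\alpha=1}^3\frac{Q(s_i/\tau_\alpha)}{Q(\tau_\alpha s_i)} .
\end{equation}

\begin{definition}
A Bethe vacuum is an isolated admissible solution of \eqref{eq:bethe}.
\end{definition}

\begin{lemma}\label{lem:isolated}
If $t_3$ is not a root of unity of order at most $n$, then every admissible solution is a vacuum.
\end{lemma}

\begin{proof}
Otherwise the admissible solutions contain an algebraic curve. At some point of its smooth projective model one of the $s_i$ has a pole. Let $J$ be the set of $i$ for which the order of the pole is maximal, and multiply the equations with $i\in J$. The factors $S(s_j/s_i)$ with $i,j\in J$ cancel in pairs, and the remaining factors which depend on the roots tend to $1$. Hence $t_3^{|J|}=1$.
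\end{proof}

\subsection{The Volume}
The Bloch-Wigner function is $D(y)=\Im\Li(y)+\arg(1-y)\log|y|$. It is continuous on $\mathbb P^1$ and satisfies \cite{Z}
$$
D(1/y)=D(\bar y)=-D(y),\qquad dD(y)=\eta(y,1-y),
$$
where $\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f$. The symbol $\eta$ is bimultiplicative and antisymmetric, and it vanishes if one argument is a unitary constant. Applying $D$ to the monomials of $TX$ gives the following quantity.

\begin{definition}
The volume of a solution of \eqref{eq:bethe} is
\begin{equation}\label{eq:vol}
\Vol=\sum_{i=1}^n\sum_{k=1}^r\Big(D\Big(\frac{s_i}{a_k}\Big)+D\Big(\frac{\hbar a_k}{s_i}\Big)\Big)
+\sum_{i,j=1}^n\sum_{\alpha=1}^3D\Big(\tau_\alpha\frac{s_i}{s_j}\Big).
\end{equation}
\end{definition}

The termwise estimate is $|\Vol|\le C(n^2+rn)$. We also attach to an admissible solution the nonzero numbers
\begin{equation}\label{eq:momenta}
p_i=\frac{Q(t_1s_i)}{Q(s_i/t_2)} .
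\end{equation}

\begin{lemma}\label{lem:dvol}
On a curve of admissible solutions along which $\hbar$ and the $a_k$ are unitary constants,
$$
d\Vol=\eta\Big(\prod_is_i,\,t_3\Big)+\eta\Big(t_1,\,\prod_ip_i\Big).
$$
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:vol} and expand $\eta$ in its first argument, using $t_2=\hbar/t_1$. The result is $\sum_i\eta(s_i,g_i)+\eta(t_1,g_0)$, where
$$
g_i=\prod_k\frac{1-s_i/a_k}{1-\hbar a_k/s_i}\prod_{j\ne i}\prod_\alpha\frac{1-\tau_\alpha s_i/s_j}{1-\tau_\alpha s_j/s_i},
\qquad
g_0=\prod_{i,j}\frac{1-t_1s_i/s_j}{1-t_2s_i/s_j}.
$$
By \eqref{eq:bethe}, $g_i$ is a unitary constant times $t_3\,s_i^{\,r}\prod_j(s_i/s_j)^3$. The powers of the roots contribute nothing to $\sum_i\eta(s_i,g_i)$, by antisymmetry. Finally, $g_0=\pm t_2^{-n^2}\prod p_i$ and $\eta(t_1,t_2)=0$.
\end{proof}

\section{Estimates for Bethe Roots}\label{sec:roots}
In this section we show that Bethe roots cannot spread far from the unit circle. The reason is that the product of the equations over the outermost roots forces many pairs of roots to be close to each other.

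\subsection{A Counting Lemma}
Let $\rho\ne0$ be real. We call $y\in\C^\times$ \emph{outer} if $\log|y|>\rho>0$ or $\log|y|<\rho<0$, and \emph{inner} otherwise. Put
$$
h_0(x)=\log\frac{1+e^{-x}}{1-e^{-x}}\le\frac2{e^x-1},\qquad \int_0^\infty xh_0(x)\,dx<3 .
$$
For unitary $\zeta,\zeta'$ and $|y|\ne|y'|$ we have
\begin{equation}\label{eq:h0}
\Big|\log\Big|\frac{y-\zeta y'}{y-\zeta'y'}\Big|\Big|\le h_0\big(\big|\log|y/y'|\big|\big).
\end{equation}

\begin{lemma}\label{lem:count}
Let $Y$ be a multiset of $N$ points of $\C^\times$, and let $Y_0\subset Y$ have $n$ points. Let $h\ge0$ be nonincreasing on $(0,\infty)$ with $\kappa=\int_0^\infty xh(x)dx<\infty$, and let $\delta>0$, $b\ge0$. Denote by $\nu=\nu(\rho)$ the number of outer points of $Y_0$. Suppose that for all but finitely many $\rho$
$$
\delta\nu\le b\,\nu\,h_0(|\rho|)+\sum_{\substack{y\in Y\ \mathrm{outer}\\ y'\in Y\ \mathrm{inner}}}h\big(\big|\log|y/y'|\big|\big).
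$$
Then
$$
\sum_{y\in Y_0}\big|\log|y|\big|\le CN\sqrt{\kappa n/\delta}+n\log(1+4b/\delta).
$$
\end{lemma}

\begin{proof}
Put $\rho_0=\log(1+4b/\delta)$. For $|\rho|>\rho_0$ the first term on the right of the hypothesis is at most $\delta\nu/2$. Consider the Hardy-Littlewood maximal function
$$
A(\rho)=\sup_{\ell>0}\ \ell^{-1}\,\#\{y\in Y:\ |\log|y|-\rho|\le\ell\}.
$$
On either side of $\rho$, the $k$-th of the numbers $\log|y|$ is at distance at least $k/A$ from $\rho$. Therefore
$$
\frac{\delta\nu}2\le\sum_{k,k'\ge1}h\Big(\frac{k+k'}{A}\Big)\le A^2\int_0^\infty\!\!\int_0^\infty h(x+x')\,dx\,dx'=\kappa A^2 .
$$
By Vitali's covering lemma, the set $\{A\ge u\}$ has measure at most $6N/u$. So the set of $\rho$ with $|\rho|>\rho_0$ and $\nu(\rho)\ge j$ has measure at most $6N\sqrt{2\kappa/(\delta j)}$. Summing over $j\le n$, we get
$$
\sum_{y\in Y_0}\big|\log|y|\big|=\int\nu\,d\rho\le n\rho_0+12N\sqrt{2\kappa n/\delta}.\qedhere
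$$
\end{proof}

For the Hilbert scheme we will need a finer function $h$.

\begin{lemma}\label{lem:kappa}
For a unitary triple $\sigma$ with $\sigma_1\sigma_2\sigma_3=1$ put
$$
h_\sigma(x)=\sum_{k\ge1}\frac{e^{-kx}}k\prod_\alpha|1-\sigma_\alpha^k|,\qquad \kappa(\sigma)=\int_0^\infty xh_\sigma(x)\,dx .
$$
Then $|\log|S_\sigma(y)||\le h_\sigma(|\log|y||)$ for $|y|\ne1$. Moreover, $\kappa(\sigma)$ is at most $C$ times the product of the two smallest of the numbers $|1-\sigma_\alpha|$.
\end{lemma}

\begin{proof}
We have $\prod_\alpha(1-\sigma_\alpha^k)=\sum_\alpha(\sigma_\alpha^{-k}-\sigma_\alpha^k)$. Hence $\log S_\sigma(y)=\sum_k\frac{y^k}k\prod_\alpha(1-\sigma_\alpha^k)$ for $|y|<1$, and the first claim follows from $S_\sigma(1/y)=S_\sigma(y)^{-1}$. Let $d_1\le d_2\le d_3$ be the three numbers. Then $d_3\le d_1+d_2\le 2d_2$, and
$$
\kappa(\sigma)=\sum_kk^{-3}\prod_\alpha|1-\sigma_\alpha^k|\le d_1\sum_kk^{-2}\min(2,2kd_2)^2\le Cd_1d_2 .\qedhere
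$$
\end{proof}

\subsection{Arbitrary Quivers}

\begin{theorem}\label{th:roots}
Let the equivariant parameters be unitary, and let $|z_i|\le e^{-\delta}$ for all $i$, where $\delta>0$. Then every admissible solution of \eqref{eq:general} satisfies
$$
\sum_{i,k}\big|\log|s_{i,k}|\big|\le C\,|\mathbf v|^{3/2}\sqrt{(1+E)/\delta}+|\mathbf v|\log\big(1+4|\mathbf w|/\delta\big).
$$
\end{theorem}

\begin{proof}
Multiply the equations of the $\nu$ outer roots. The right side has modulus at most $e^{-\delta\nu}$. On the left, a monomial $m$ of $\mathcal P$ contributes a power of $\widehat a(m)/\widehat a(\hbar/m)$, whose modulus is $|1-m|/|1-m/\hbar|$. Up to sign, the exponent is the total degree of $m$ in the outer roots.

This degree is $\pm1$ if $m$ is a framing monomial of an outer root, or if $m$ involves one outer and one inner root. Otherwise it is zero. Each root occurs in at most $|\mathbf w|$ framing monomials, and each pair of roots in at most $2+2E$ monomials. By \eqref{eq:h0}, Lemma \ref{lem:count} applies with $Y=Y_0$ the multiset of roots, $b=|\mathbf w|$ and $h=(2+2E)h_0$.
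\end{proof}

\section{The Lax Matrix of a Bethe Vacuum}\label{sec:lax}
Theorem \ref{th:roots} controls the first term in Lemma \ref{lem:dvol}. In this section we control the second term, by realizing $\prod p_i$ as the determinant of a tRS Lax matrix.

The guiding idea is the bispectral duality of the tRS model \cite{GK,KPSZ}, which for instanton moduli spaces was studied by Koroteev and Zeitlin \cite{KZ}. We need a form of it which holds with no nondegeneracy assumption on the spectrum, so we prove what we use. Throughout this section $\tau=\hbar^{-1}$ is unitary and $\tau\ne1$.

\subsection{Dual Momenta}
A point $\xi=(s,p)$ of the phase space consists of distinct nonzero coordinates $s_1,\dots,s_n$ and nonzero momenta $p_1,\dots,p_n$. As before, $Q=\prod(x-s_i)$. On polynomials of degree less than $n$ we define operators $Z$ and $L$ by
$$
(Zf)(s_i)=s_if(s_i),\qquad (Lf)(s_i)=p_if(\tau s_i).
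$$
In the basis of Lagrange polynomials
$$
L_{ij}=p_i\prod_{k\ne j}\frac{\tau s_i-s_k}{s_j-s_k},
$$
which is the Lax matrix of \cite{KPSZ} up to a scalar. Clearly $|\det L|=\prod|p_i|$. We write $\Lambda(y)=\det(y-L)$, and call the roots of $\Lambda$ the eigenvalues of $\xi$.

A point is \emph{generic} if its eigenvalues are distinct and no two have ratio $\tau$. This is a Zariski open condition. To see that it is nonempty, take $s$ with $s_i\ne\tau s_j$. Then $L$ is a Cauchy matrix with rescaled rows and columns, so its principal minors are nonzero. For $|p_1|\gg\dots\gg|p_n|$ the eigenvalues are therefore asymptotic to $c_ip_i$, with $c_i\ne0$ depending only on $s$.

Let $f$ be an eigenvector with eigenvalue $\lambda$. If $\deg f<n-1$, then $xf$ is an eigenvector with eigenvalue $\tau\lambda$. If $f(0)=0$, then $f/x$ is one with eigenvalue $\lambda/\tau$. At a generic point we thus have monic eigenvectors $f_\lambda$ of degree $n-1$, and nonzero \emph{dual momenta}
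$$
\mu(\lambda)=\frac{f_\lambda(0)}{\tau^nQ(0)} .
$$
Fix $\rho\ne0$ and put
$$
m(\xi)=\prod_{\lambda\ \mathrm{outer}}|\mu(\lambda)| .
$$
From now on we only consider points with no eigenvalue on the circle $|y|=e^\rho$. We denote by $\nu$ the number of outer eigenvalues, and by $\Lambda_\inn$ the monic factor of $\Lambda$ whose roots are the inner eigenvalues.

\begin{lemma}\label{lem:cont}
The function $m$ extends to a positive continuous function on all such points. It satisfies $m(\zeta s,p)=|\zeta|^{-\nu}m(s,p)$ for $\zeta\in\C^\times$, and $m(s,\zeta p)=m(s,p)$ for unitary $\zeta$.
\end{lemma}

\begin{proof}
Let $\xi$ be generic. Define a polynomial $u=\sum\alpha_\lambda f_\lambda$ by $u(s_i)=-p_iQ(\tau s_i)$. We have $Zf_{\lambda'}=xf_{\lambda'}-Q$, so that $(L-\tau\lambda')Zf_{\lambda'}=u$ and
$$
Zf_{\lambda'}=\sum_\lambda\frac{\alpha_\lambda}{\lambda-\tau\lambda'}\,f_\lambda .
$$
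Setting $x=0$, we see that the function $1+\tau^n\sum_\lambda\alpha_\lambda\mu(\lambda)/(\lambda-y)$ vanishes at every $y=\tau\lambda'$. It therefore equals $\tau^n\Lambda(y/\tau)/\Lambda(y)$. Taking residues gives $\alpha_\lambda\mu(\lambda)=-\Lambda(\lambda/\tau)/\Lambda'(\lambda)$.

For a set $J$ of eigenvalues, let $Z_J$ be the corresponding diagonal block of $Z$ in the eigenbasis. Cauchy's determinant formula and $|\tau|=1$ give
\begin{equation}\label{eq:block}
|\det Z_J|\prod_{\lambda\in J}|\mu(\lambda)|=\prod_{\lambda\in J}\prod_{\lambda'\notin J}\Big|\frac{\lambda/\tau-\lambda'}{\lambda-\lambda'}\Big| .
\end{equation}
Let $J$ be the set of outer eigenvalues and $J'$ its complement. The spectral projectors of $L$ for $J$ and $J'$ depend continuously on $\xi$, generic or not. Hence so do $\det Z_J$ and $\det Z_{J'}$. The right sides of \eqref{eq:block} for $J$ and $J'$ are continuous and positive, since the moduli of $\lambda$ and $\lambda'$ differ.

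Applied to the whole spectrum, \eqref{eq:block} says that $\prod|\mu(\lambda)|=|\det Z|^{-1}$. So $|\det Z_J\det Z_{J'}|$ is $|\det Z|$ times a positive continuous function, and $\det Z_J$ never vanishes. Formula \eqref{eq:block} now provides the extension.

Rescaling $s$ by $\zeta$ preserves the eigenvalues and divides $\mu$ by $\zeta$. Rescaling $p$ rescales the eigenvalues and preserves the eigenvectors. This proves the last assertions.
\end{proof}

\subsection{Two Transformations of the Phase Space}
For unitary $a$ and $s_i\ne a,\hbar a$, define
$$
K_a(s,p)=(s,\hat p),\qquad \hat p_i=p_i\,\frac{\tau s_i-a}{s_i-a} .
$$
Objects attached to $\hat\xi=K_a\xi$ carry a hat.

\begin{lemma}\label{lem:kick}
We have $m(\xi)/m(\hat\xi)=R(\xi,\hat\xi)$, where
$$
R(\xi,\hat\xi)=\prod_{\lambda\ \mathrm{outer}}\Big|\frac{\Lambda_\inn(\lambda/\tau)\,\hat\Lambda_\inn(\tau\lambda)}{\Lambda_\inn(\tau\lambda)\,\hat\Lambda_\inn(\lambda)}\Big|
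\prod_{\hat\lambda\ \mathrm{outer}}\Big|\frac{\Lambda_\inn(\hat\lambda)}{\Lambda_\inn(\hat\lambda/\tau)}\Big| .
$$
\end{lemma}

\begin{proof}
Both sides are continuous. We may thus assume that $\xi$ and $\hat\xi$ are generic and have no common eigenvalue. This Zariski open condition holds for $|p_1|\gg\dots\gg|p_n|$ and general $s$, since $\hat p_i\ne p_i$.

For $y\in\C$ consider the linear equations
\begin{equation}\label{eq:linear}
p_if(\tau s_i)=yf(s_i),\qquad i=1,\dots,n,
\end{equation}
on polynomials $f$ of degree at most $n$. Let $P(x,y)$ be the determinant whose first row is $(x^k)_{k=0}^n$ and whose other rows are $\big(s_i^k(y-p_i\tau^k)\big)_{k=0}^n$. Normalize it so that the coefficient of $y^n$ is $Q(x)$. (This is a difference analogue of Wilson's determinant for Calogero-Moser spaces \cite{Wi}.) Then $P(\cdot,y)$ solves \eqref{eq:linear}, and its coefficient of $x^n$ is $\Lambda(y)$. Passing to the basis $1,(x-a)x^k$, and doing the same with $0$ in place of $a$, we find
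$$
P(a,y)=Q(a)\hat\Lambda(y),\qquad P(0,y)=\tau^nQ(0)\Lambda(y/\tau).
$$

If $y$ is not an eigenvalue of $\xi$, then a solution of \eqref{eq:linear} is determined by its coefficient of $x^n$. Hence
$$
P(x,\tau\lambda)=\Lambda(\tau\lambda)\,xf_\lambda(x),\qquad
P(x,\hat\lambda)=\Lambda(\hat\lambda)\,(x-a)\hat f_{\hat\lambda}(x).
$$
Also, $P(x,\lambda)$ has degree less than $n$, so it is a multiple of $f_\lambda$. Evaluating these three relations at $x=0$ and $x=a$, we obtain
\begin{equation}\label{eq:mu}
\mu(\lambda)=\frac{\Lambda(\lambda/\tau)\hat\Lambda(\tau\lambda)}{a\,\Lambda(\tau\lambda)\hat\Lambda(\lambda)},\qquad
\hat\mu(\hat\lambda)=-\frac{\Lambda(\hat\lambda/\tau)}{a\,\Lambda(\hat\lambda)} .
\end{equation}

Now take the products over the outer eigenvalues. Since $|\tau|=1$,
$$
\prod_{\lambda,\lambda'\ \mathrm{outer}}\Big|\frac{\lambda/\tau-\lambda'}{\tau\lambda-\lambda'}\Big|=1,
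\qquad
\Big|\frac{\tau\lambda-\hat\lambda}{\lambda-\hat\lambda}\Big|=\Big|\frac{\hat\lambda/\tau-\lambda}{\hat\lambda-\lambda}\Big| .
$$
So all factors involving two outer eigenvalues cancel in $m(\xi)/m(\hat\xi)$, and $R$ remains.
\end{proof}

The second transformation is a step of the discrete-time tRS model of Nijhoff, Ragnisco and Kuznetsov \cite{NRK}.

\begin{lemma}\label{lem:step}
Let $Q$ and $G$ be monic of degree $n$, with simple nonzero roots $s_i$ and $g_j$. Put
$$
p_i=\frac{G(s_i)}{G(\tau s_i)},\qquad
p'_j=-\frac{Q(g_j)\,G(g_j/\tau)}{Q(g_j/\tau)\,G(\tau g_j)},
$$
and assume that all factors are nonzero. Then $(s,p)$ and $(g,p')$ have the same eigenvalues, and
$$
m(g,p')=m(s,p)\prod_{\lambda\ \mathrm{outer}}\Big|\frac{1-\lambda}{1-\tau\lambda}\Big| .
$$
\end{lemma}

\begin{proof}
For general $Q$, the $p_i$ are local coordinates on the space of polynomials $G$ near $G=Q$. So the map $(Q,G)\mapsto(s,p)$ is dominant. By continuity we may assume that $(s,p)$ is generic and that $\tau\lambda\ne1$ for all eigenvalues $\lambda$.

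The eigenvector equation for $f=f_\lambda$ says that
$$
G(x)f(\tau x)-\lambda G(\tau x)f(x)=Q(x)\tilde f(\tau x)
$$
for some polynomial $\tilde f$. It has degree $n-1$ and leading coefficient $1-\tau\lambda$, and $\tilde f(0)=(1-\lambda)f(0)G(0)/Q(0)$. Setting $x=g_j$ and $x=g_j/\tau$ gives
$$
-\lambda G(\tau g_j)f(g_j)=Q(g_j)\tilde f(\tau g_j),\qquad
G(g_j/\tau)f(g_j)=Q(g_j/\tau)\tilde f(g_j).
$$
Hence $p'_j\tilde f(\tau g_j)=\lambda\tilde f(g_j)$. So $\lambda$ is an eigenvalue of $(g,p')$, with dual momentum $\mu(\lambda)(1-\lambda)/(1-\tau\lambda)$.
\end{proof}

\subsection{The Spectrum at a Solution of the Bethe Equations}
Up to rescaling, a solution of \eqref{eq:bethe} is a fixed point of a composition of the above transformations. This leads to the following estimate.

\begin{proposition}\label{prop:dual}
Let $\hbar,t_3,a_1,\dots,a_r$ be unitary and let $|t_1|=e^{-\delta}$ with $\delta>0$. For every admissible solution of \eqref{eq:bethe}, the numbers \eqref{eq:momenta} satisfy
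$$
\Big|\log\prod_i|p_i|\Big|\le Cn^{3/2}\sqrt{\kappa/\delta}+n\log(1+4/\delta)
$$
with $\kappa=r^2$. If $r=1$, this also holds with $\kappa=\kappa(t_3,t_4,\hbar)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:step} to $Q$ and $G(x)=t_1^{-n}Q(t_1x)$. Its hypotheses hold by admissibility. We have $g_i=s_i/t_1$. Since $t_1\tau=1/t_2$, the momenta $p_i$ are those of \eqref{eq:momenta}. By \eqref{eq:SQ} and \eqref{eq:bethe},
$$
\frac{p_i'}{p_i}=-\prod_\alpha\frac{Q(s_i/\tau_\alpha)}{Q(\tau_\alpha s_i)}=t_3^{-1}\prod_k\frac{s_i-a_k}{s_i-\hbar a_k} .
$$
Put $\xi_0=(s,p')=(t_1g,p')$ and $\xi_k=K_{a_k}\xi_{k-1}$ for $k=1,\dots,r$. Then
$$
\xi_r=(s,t_4p),\qquad |t_4|=1 .
$$

Let $\rho\ne0$ be such that no $\xi_k$ has an eigenvalue of modulus $e^\rho$. By Lemmas \ref{lem:cont} and \ref{lem:step}, $m(\xi_r)=m(s,p)$ and
$$
m(\xi_0)=e^{\delta\nu}\,m(s,p)\prod_{\lambda\ \mathrm{outer}}\Big|\frac{1-\lambda}{1-\tau\lambda}\Big| .
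$$
Here $\lambda$ runs over the eigenvalues of $\xi_0$, which are also those of $(s,p)$. Since $m>0$, Lemma \ref{lem:kick} gives
\begin{equation}\label{eq:dualcut}
e^{\delta\nu}\prod_{\lambda\ \mathrm{outer}}\Big|\frac{1-\lambda}{1-\tau\lambda}\Big|=\prod_{k=1}^rR(\xi_{k-1},\xi_k).
\end{equation}

Let $Y$ be the union, with multiplicities, of the spectra of $\xi_0,\dots,\xi_r$, and let $Y_0$ be the spectrum of $\xi_0$. The right side of \eqref{eq:dualcut} is a product of ratios as in \eqref{eq:h0}, with at most one ratio for each pair of an outer and an inner point of $Y$. So Lemma \ref{lem:count} applies with $N=(r+1)n$, $b=1$ and $h=h_0$. As $\prod|p_i|=\prod_{\lambda\in Y_0}|\lambda|$, the first claim follows.

For $r=1$ we have $\tau=t_3t_4$, and the eigenvalues of $\xi_1$ are $t_4\lambda$. Put $\sigma=(t_3,t_4,\hbar)$. Then
$$
R(\xi_0,\xi_1)=\prod_{\lambda\ \mathrm{outer}}\prod_\alpha\Big|\frac{\Lambda_\inn(\sigma_\alpha\lambda)}{\Lambda_\inn(\lambda/\sigma_\alpha)}\Big|
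=\prod_{\lambda\ \mathrm{outer}}\ \prod_{\lambda'\ \mathrm{inner}}|S_\sigma(\lambda'/\lambda)|^{-1}.
$$
By Lemma \ref{lem:kappa} we may now apply Lemma \ref{lem:count} with $Y=Y_0$, $b=1$ and $h=h_\sigma$.
\end{proof}

\noindent{\bf Remark.} Let $r=1$ and $a_1=1$, and let the spectrum be in general position. Then \eqref{eq:mu} and the proof of Lemma \ref{lem:step} show that the numbers $\tau\lambda$ solve \eqref{eq:bethe} with parameters $(t_3,t_4,t_2,t_1)$. This is the self-duality of the Hilbert scheme. The point of \eqref{eq:dualcut} is that it remains valid for degenerate spectra.

\section{The Upper Bound}\label{sec:upper}
In this section we deform $t_1$ to $1$, where the double sum in \eqref{eq:vol} vanishes. We cannot integrate $d\Vol$ along the unit circle, because Proposition \ref{prop:dual} gives no information there. Inside the disc $d\Vol$ involves the argument of $\prod p_i$, which we do not control either. The following lemma avoids both difficulties. It is in the spirit of Wente's inequality for Jacobians \cite{We}.

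\subsection{A Harnack Inequality for Volumes}

\begin{lemma}\label{lem:harnack}
Let $t$ and $g\not\equiv0$ be meromorphic functions on a compact connected Riemann surface, with $t$ nonconstant. Let $F$ be a continuous real function with $dF=\eta(t,g)$ outside a finite set. Put
$$
M(\zeta)=\max_{t=\zeta}F .
$$
Let $H>0$ be a nonincreasing function on $(0,2\pi]$ such that $|\log|g||\le H(\delta)$ wherever $e^{-2\pi}\le|t|\le e^{-\delta}$. Then for $|\theta|\le\pi$
$$
M(e^{i\theta})\le M(1)+C\int_0^{|\theta|}H(\delta)\,d\delta .
$$
\end{lemma}

\begin{proof}
The map $t$ is open and proper, so $M$ is continuous. Write $t=e^{i\omega}$ with $\omega=\theta+i\delta$, and regard $M$ as a function of $\omega$. Put $u=\log|g|$. Away from a finite set, $\omega$ is a local coordinate and $u$ is harmonic. The Cauchy-Riemann equations turn $dF=-u\,d\theta-\delta\,d\arg g$ into
\begin{equation}\label{eq:pde}
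F_\theta=-u+\delta u_\delta,\qquad F_\delta=-\delta u_\theta,\qquad \nabla^2F=-2u_\theta .
\end{equation}

\emph{Step 1: a superharmonic function.} Fix $\omega_0$ with $\delta_0=\Im\omega_0\in(0,\pi]$, and consider the disc $|\omega-\omega_0|<\delta_0/2$. Put $H_0=H(\delta_0/2)$. Divide $\omega$ by $\delta_0$, $u$ by $H_0$, and $F$ by $\delta_0H_0$. This preserves \eqref{eq:pde}. In the new units the disc has radius $1/2$, and on it $|u|\le1$ and $\delta\le3/2$. The function
$$
\Psi=F+u^2+|\omega-\omega_0|^2
$$
satisfies
$$
\nabla^2\Psi\ge-2|\nabla u|+2|\nabla u|^2+4\ge|\nabla u|^2+3,\qquad |\nabla\Psi|\le2+\tfrac72|\nabla u| .
$$
By the Cauchy-Schwarz inequality $|\nabla\Psi|^2\le14\,\nabla^2\Psi$. Therefore $e^{-\Psi/14}$ is superharmonic on each sheet.

Let $\psi(\omega)$ be the minimum of $e^{-\Psi/14}$ over the fiber $t=e^{i\omega}$. It is positive and continuous on the disc, and superharmonic outside a finite set. Hence it is superharmonic on the whole disc. Since $0\le\Psi-F\le5/4$, in the original units we have
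\begin{equation}\label{eq:psi}
0\le-14\log\psi-\frac{M}{\delta_0H_0}\le\frac54 .
\end{equation}

\emph{Step 2: comparison of nearby points.} Let $B(\omega)$ be the closed disc with center $\omega$ and radius $\Im\omega/100$. Put $M^*(\omega)=\max_{B(\omega)}M$. Suppose that $|\omega_1-\omega_0|\le\delta_0/10$ and $\omega\in B(\omega_1)$. The disc of radius $\delta_0/4$ about $\omega$ contains $B(\omega_0)$ and lies in the disc of Step 1. By the mean value inequality,
$$
\psi(\omega)\ge25^{-2}\min_{B(\omega_0)}\psi .
$$
Together with \eqref{eq:psi}, this gives
\begin{equation}\label{eq:chain}
M^*(\omega_1)\le M^*(\omega_0)+C\delta_0H(\delta_0/2).
\end{equation}

\emph{Step 3: a chain of discs.} Let $\theta\ne0$ and $\delta_j=|\theta|(10/11)^j$. Apply \eqref{eq:chain} along the points $\theta+i\delta_j$, then in ten equal steps from $\theta+i|\theta|$ to $i|\theta|$, and then along the points $i\delta_j$. For every $k$ we obtain
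$$
M^*(\theta+i\delta_k)\le M^*(i\delta_k)+C\sum_{j\ge0}\delta_jH(\delta_j/2)\le M^*(i\delta_k)+C\int_0^{|\theta|}H .
$$
It remains to let $k\to\infty$ and to use the continuity of $M$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{th:main}
Let $t_1,t_2,t_3,a_1,\dots,a_r$ be unitary. Then every Bethe vacuum satisfies
$$
|\Vol|\le Crn^{3/2}.
$$
For $r=1$, let $\Pi$ be the product of the three smallest of the four numbers $|1-t_b|$. Then
$$
|\Vol|\le C\big(\sqrt\Pi\,n^{3/2}+n\big).
$$
\end{theorem}

\begin{proof}
Put $d_b=|1-t_b|$. The equations and the volume are symmetric in $t_1$ and $t_2$, so we may assume that $d_1\le d_2$. Write the given value of $t_1$ as $e^{i\theta}$, with $|\theta|\le\frac\pi2d_1$.

Keep $\hbar,t_3$ and the $a_k$ fixed, and let $t_1$ vary, with $t_2=\hbar/t_1$. Then \eqref{eq:bethe} is a system of $n$ equations in $n+1$ unknowns. Our vacuum is isolated in its fiber. It therefore lies on an irreducible curve of admissible solutions along which $t_1$ is nonconstant. Let $\Sigma$ be the smooth projective model of this curve.

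All arguments of $D$ in \eqref{eq:vol} are meromorphic on $\Sigma$, so $\Vol$ extends continuously to $\Sigma$. Lemma \ref{lem:dvol} gives $d\Vol=\eta(t_1,g)$ with $g=\prod p_i$. The bound of Proposition \ref{prop:dual} holds at all but finitely many points with $0<|t_1|<1$, and hence at all of them. So Lemma \ref{lem:harnack} applies to $(F,g)=(\Vol,g)$ and to $(-\Vol,1/g)$, with
$$
H(\delta)=Cn^{3/2}\sqrt{\kappa/\delta}+n\log(1+4/\delta),\qquad
\int_0^{|\theta|}H\le C\big(n^{3/2}\sqrt{\kappa d_1}+n\big).
$$

At a point of $\Sigma$ with $t_1=1$ we have $(\tau_1,\tau_2,\tau_3)=(1,\hbar,\hbar^{-1})$. With $y_{ij}=s_i/s_j\in\mathbb P^1$, the last sum in \eqref{eq:vol} is
$$
\sum_{i,j}\big(D(y_{ij})+D(\hbar y_{ij})+D(y_{ij}/\hbar)\big).
$$
It vanishes, because $y_{ji}=1/y_{ij}$ and $D(1/y)=-D(y)$. Thus $|\Vol|\le Crn$ at such a point. We conclude that our vacuum satisfies
$$
|\Vol|\le C\big(n^{3/2}\sqrt{\kappa d_1}+rn\big).
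$$

The choice $\kappa=r^2$ gives the first claim. For $r=1$ take $\kappa=\kappa(t_3,t_4,\hbar)$. Since $|1-\hbar|\le2d_2$, Lemma \ref{lem:kappa} gives
$$
\kappa d_1\le C\min\big(d_1d_3d_4,\ d_1d_2d_3,\ d_1d_2d_4\big)=C\Pi .\qedhere
$$
\end{proof}

\noindent{\bf Remark.} By Lemma \ref{lem:isolated}, the theorem covers all admissible solutions unless $t_3$ is a root of unity of order at most $n$. In the remaining cases it covers the isolated ones. Since $D$ is continuous on $\mathbb P^1$, it also covers all limits of vacua with unitary parameters, including limits in which roots collide or escape.

\section{The Real Vacuum and Sharpness}\label{sec:real}
In this section we construct the vacuum predicted in \cite{BHZ,HM}, by the convexity method of Yang and Yang \cite{YY}, and bound its volume from below. We take $a_k=1$ and $t_b=e^{i\Delta_b}$, where
\begin{equation}\label{eq:simplex}
\Delta_b>0,\qquad \gamma=(\Delta_3+\Delta_4)/r,\qquad \Delta_1+\Delta_2+\gamma=2\pi .
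\end{equation}
Thus $\tau_\alpha=e^{i\gamma_\alpha}$ with $(\gamma_1,\gamma_2,\gamma_3)=(\Delta_1,\Delta_2,\gamma)$.

\subsection{The Yang-Yang Function}
For $0<\varphi<2\pi$ and real $x$, put $A_\varphi(x)=-\arg(1-e^{i\varphi-x})$, with the principal argument. Then
$$
A_\varphi(x)+A_\varphi(-x)=\pi-\varphi,\qquad A_\varphi'(x)=-\frac{\sin\varphi}{2(\cosh x-\cos\varphi)} .
$$
Let $\Phi=\sum_\alpha A_{\gamma_\alpha}$, so that $\Phi(0)=\pi/2$ and $\Phi(\infty)=0$. Put $T=\sum\tau_\alpha$. Then $\Re T\le3$ and $\Im T=4\prod\sin(\gamma_\alpha/2)>0$. From $\prod(1-\tau_\alpha y)=1-Ty+\bar Ty^2-y^3$ we get
$$
\cot\Phi(x)=\tanh\frac x2\cdot\frac{2\cosh x+1-\Re T}{\Im T} .
$$
Hence $\Phi>0$ and $\Phi'<0$ for $x>0$.

From now on $\varphi=\pi+\gamma/2$, so that $A_\varphi$ is negative and increasing. Define
$$
U(x)=\int_{|x|}^\infty\Phi=\sum_\alpha\Im\Li\big(\tau_\alpha e^{-|x|}\big),\qquad
V(x)=\frac{\Delta_3x}2-r\Im\Li\big(e^{i\varphi-x}\big).
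$$
We have $V'=\Delta_3/2+rA_\varphi$ and $V''>0$. The reflection formula for $A_\varphi$ gives
\begin{equation}\label{eq:V}
2V(x)=\max(\Delta_3x,-\Delta_4x)-2r\int_{|x|}^\infty A_\varphi\ \ge\ \max(\Delta_3x,-\Delta_4x).
\end{equation}
The Yang-Yang function on $\mathbb R^n$ is
$$
\mathcal W=\sum_{i<j}U(x_i-x_j)+\sum_iV(x_i).
$$

\begin{proposition}\label{prop:real}
Under \eqref{eq:simplex} there is a Bethe vacuum with
$$
\Vol\ge c\,\sqrt{\Delta_1\Delta_2\Delta_3\Delta_4/r}\;n^{3/2}-Crn .
$$
\end{proposition}

\begin{proof}
\emph{Existence.} By \eqref{eq:V} and $U>0$, the function $\mathcal W$ attains its minimum. The coordinates of a minimizer are distinct: if $x_i=x_j$, then replacing them by $x_i\pm\varepsilon$ lowers $\mathcal W$ to first order, since $U'(0^+)=-\pi/2$. So the minimizer is a critical point. Its Hessian is positive definite, because $V''>0$ and $U''>0$ away from zero.

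Put $s_i=e^{x_i-i\varphi}$. These roots are admissible, and
$$
\frac{s_i-1}{s_i-\hbar}=e^{-2iA_\varphi(x_i)},\qquad S(s_j/s_i)=e^{2iU'(x_i-x_j)} .
$$
Thus \eqref{eq:bethe} is the system $\exp(2i\,\partial_i\mathcal W)=1$. We have found a nondegenerate, hence isolated, solution.

\emph{The volume.} In \eqref{eq:vol}, an ordered pair with $x_i-x_j=x$ contributes $U(x)+|x|\Phi(|x|)$. The framing terms of a root contribute $-2rD(e^{i\varphi-x})=2(V-xV')$ at $x=x_i$. The terms containing $\Phi$ and $V'$ add up to $-2\sum x_i\partial_i\mathcal W=0$. Therefore
$$
\Vol=\sum_{i,j}U(x_i-x_j)+2\sum_iV(x_i)>0 .
$$

\emph{The estimate.} Put $b_k=\sum_\alpha\sin k\gamma_\alpha$. Then $\Phi(x)=\sum b_ke^{-kx}/k$ for $x>0$, and $2|b_k|=\prod_\alpha|1-\tau_\alpha^k|$. From the formula $\sum_k k^{-3}\sin k\gamma=\gamma(\pi-\gamma)(2\pi-\gamma)/12$ we find
$$
\beta:=\int_0^\infty\ell\,\Phi(\ell)\,d\ell=\frac{\Delta_1\Delta_2\gamma}4 .
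$$
The largest $\gamma_\alpha$ is at least $2\pi/3$, so Lemma \ref{lem:kappa} gives
$$
\int_0^\infty\ell^2\Phi(\ell)\,d\ell=2\sum_k\frac{b_k}{k^4}\le\kappa(\tau_1,\tau_2,\tau_3)\le C\beta .
$$

Put $B=\Delta_3\Delta_4/(\Delta_3+\Delta_4)\le2r$. By \eqref{eq:V}, at least $n/2$ of the $x_i$ lie in the interval
$$
\Big[-\frac{2\Vol}{n\Delta_4},\ \frac{2\Vol}{n\Delta_3}\Big],\qquad\text{of length}\quad \mathcal L=\frac{2\Vol}{nB} .
$$
Cover it by at most $\mathcal L/\ell+1$ half-open intervals of length $\ell$. By the Cauchy-Schwarz inequality, at least $n^2\ell/(4(\mathcal L+\ell))$ ordered pairs $(i,j)$ satisfy $|x_i-x_j|<\ell$. Jensen's inequality now gives
$$
\Vol\ge\sum_{i,j}U(x_i-x_j)\ge\frac{n^2}4\int_0^\infty\frac{\ell\,\Phi(\ell)}{\mathcal L+\ell}\,d\ell\ge\frac{n^2\beta}{4(\mathcal L+C)} .
$$
Hence $(\Vol+CnB)^2\ge c\,n^3\beta B$. Finally, $\beta B=\Delta_1\Delta_2\Delta_3\Delta_4/(4r)$.
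\end{proof}

\subsection{Consequences}
Proposition \ref{prop:real} shows that the exponent in Theorem \ref{th:main} is optimal for every $r$. For the Hilbert scheme the dependence on the parameters is optimal as well.

\begin{corollary}\label{cor:two}
Let $r=1$, and assume \eqref{eq:simplex}. For all $n$, the maximum over all Bethe vacua satisfies
$$
c\sqrt{\Delta_1\Delta_2\Delta_3\Delta_4}\,n^{3/2}-Cn\ \le\ \max|\Vol|\ \le\ C\sqrt{\Delta_1\Delta_2\Delta_3\Delta_4}\,n^{3/2}+Cn .
$$
\end{corollary}

\begin{proof}
We have $|1-t_b|\le\Delta_b$, and the largest $\Delta_b$ is at least $\pi/2$. So $\Pi\le\Delta_1\Delta_2\Delta_3\Delta_4$. Now apply Theorem \ref{th:main} and Proposition \ref{prop:real}.
\end{proof}

Finally, we use Lemma \ref{lem:harnack} in the opposite direction to show that Theorem \ref{th:roots} is sharp.

\begin{corollary}\label{cor:sharp}
Let $r=1$, and fix $t_1=e^{i\Delta_1}$ and $t_2=e^{i\Delta_2}$ with $\Delta_1,\Delta_2>0$ and $\Delta_1+\Delta_2<2\pi$. There are $\delta_0,c_0>0$ such that for all large $n$, some admissible solution with $e^{-2\pi}\le|z|\le e^{-\delta_0}$ satisfies
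$$
\Big|\log\prod_i|s_i|\Big|\ge c_0\,n^{3/2}.
$$
\end{corollary}

\begin{proof}
Take the vacuum of Proposition \ref{prop:real} with $\Delta_3=\Delta_4$. Its volume is at least $c_1n^{3/2}-Cn$, where $c_1>0$ depends only on $\Delta_1,\Delta_2$. Let $t_3$ vary, and let $\Sigma$ be the smooth projective model of the curve of solutions through this vacuum. Note that $|t_3|=|z|$.

By Lemma \ref{lem:dvol}, $d\Vol=\eta(t_3,g)$ on $\Sigma$, with $g=1/\prod s_i$. Let $H(\delta)$ be $1$ plus the supremum of $|\log|g||$ over the admissible points with $e^{-2\pi}\le|t_3|\le e^{-\delta}$. When $t_3\to1$ along the unit circle we have $\Pi\to0$. So Theorem \ref{th:main} and the continuity of $M$ give $M(1)\le Cn$. By Lemma \ref{lem:harnack},
$$
\int_0^\pi H\ge c\,c_1n^{3/2}-Cn .
$$
On the other hand, Theorem \ref{th:roots} gives $\int_0^{\delta_0}H\le C(\sqrt{\delta_0}\,n^{3/2}+n)$. Choose $\delta_0$ small in terms of $c_1$. Then $\pi H(\delta_0)\ge\int_{\delta_0}^\pi H\ge\frac12c\,c_1n^{3/2}-Cn$, and the claim follows.
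\end{proof}

\end{document}
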